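\documentclass[a4paper,12pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{nota}[thm]{Notation}
\newtheorem{rem}[thm]{Remark}
\newtheorem{exa}[thm]{Example}
\newtheorem{sett}[thm]{Setting}

\newcommand{\bk}{\mathbf{k}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\G}{\mathbb{G}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\tX}{\tilde X}
\newcommand{\tC}{\tilde C}
\newcommand{\reg}{\mathrm{reg}}
\newcommand{\dd}{\mathrm{d}}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\EE}{E}
\DeclareMathOperator{\dv}{div}
\renewcommand{\phi}{\varphi}

\begin{document}
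\title[Extension theorem for curves in flexible varieties]{A short proof of the extension theorem for curves in flexible varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $C$ be a smooth curve with trivial normal bundle in a flexible variety $X$ of dimension at least 4. Kaliman and Udumyan found conditions under which an automorphism of an infinitesimal neighborhood of $C$ extends to $X$. We give a short proof of their theorem under weaker hypotheses.
\end{abstract}
\maketitle

{\footnotesize \tableofcontents}

\section*{Introduction}

The ground field $\bk$ is algebraically closed and has characteristic 0. This note concerns the following question:

\smallskip
\noindent{\em which automorphisms of an infinitesimal neighborhood of a curve $C\subset X$ are restrictions of automorphisms of $X$?}
\smallskip

For reduced subvarieties the extension problem was studied in affine spaces in \cite{Ka91} and \cite{Sr}, in linear algebraic groups in \cite{FS}, and in flexible varieties in \cite{Ka20}. Infinitesimal neighborhoods of finite subsets of flexible varieties were treated in \cite[Theorem 4.14]{AFKKZ}. Udumyan \cite{Ud} passed from points to polynomial curves, and Kaliman and Udumyan \cite[Theorems 6.6 and 7.1]{KU} to smooth curves with trivial normal bundle. Theirs is the only proof of the latter result known to us. We prove it in the following form (Theorem \ref{main}).

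\begin{thm}\label{intro}
Let $X$ be a $G$-flexible variety of dimension $n\geq 4$. Let $C\subset X_\reg$ be a smooth curve, possibly reducible, which has trivial normal bundle and satisfies condition {\rm (P)} of Definition \ref{P}. Put $A=\bk[C]$.

{\rm (i)} Every automorphism of the normal bundle that lies in the elementary group $\EE_{n-1}(A)$ is induced by an element of $G$.

{\rm (ii)} If $\EE_{n-1}(A)=\SL_{n-1}(A)$, then every automorphism of an infinitesimal neighborhood of $C$ that is the identity on $C$ and has Jacobian $1$ is induced by an element of $G$.
\end{thm}

Condition (P) follows at once from either of the two hypotheses used in \cite{KU} (Lemma \ref{KUP}). One point in the statement needs care. In \cite{KU} the Jacobian is computed in coordinates along $C$. Beyond first order it depends on these coordinates, and for some choices (ii) is false (Remark \ref{jac}). We use an intrinsic condition, which is also necessary for extension. Thus our theorem contains every valid case of \cite[Theorem 6.6]{KU}. As in \cite{KU}, $X$ need not have a volume form.

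Here is the idea. Let $\delta$ be a locally nilpotent vector field, and let $f,h$ be invariants of $\delta$ with $f|_C=0$. Then $\exp(hf^m\delta)$ fixes $C$, and its leading term along $C$ is $h(\dd f)^m\otimes\delta$. Suppose that $A$ is finite over $\Ker\delta$ and that the orbit of $x\in C$ meets $C$ only at $x$ and is not tangent to it. Then, up to a factor that does not vanish at $x$, both $h|_C$ and the conormal field $\dd f$ can be prescribed, subject only to $\dd f(\delta)=0$. At each order we find a \emph{submodule} of realizable leading terms, so by Nakayama's lemma it suffices to work in one fiber at a time. There the problem is linear algebra. For $m=1$ the submodule is obtained by fixing the linear form of a transvection and varying its vector, and one commutator shows that it is large enough.

In \cite{KU} the linear part is instead compared in several bases, by means of theorems of Bass--Milnor--Serre \cite{BMS} and Tits (see \cite{Ni}) on congruence subgroups. That proof also relies on the general position theorems of \cite{Ka20}, on properness in families, and on highest weight theory. None of this is needed here. From the theory of flexible varieties, Theorem \ref{intro} uses only the three basic facts in Theorem \ref{tools}.

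Several ideas are borrowed. The use of replicas and the induction on the order come from \cite[Section 4]{AFKKZ} and \cite{KU}, and Nakayama's lemma is applied to the higher orders in \cite[Lemma 6.21]{KU}. The position of $\delta$ that we seek is modeled on \cite[Theorem 6.1]{Ka20}. The commutator is the one in Suslin's proof of the normality of $\EE_n$ \cite{Sus}. The linear algebra for $m\geq 2$ is a form of Anders\'en's lemma that shears span the divergence-free fields \cite{An}. The passage to the canonical bundle is related to the volume form monodromy of \cite[Remark 4.17]{AFKKZ}.

Sections 1--3 fix the terminology and the hypotheses. Section 4 contains the geometric half of the proof and Section 5 the algebraic half. They are combined in Section 6. In Section 7 we deduce the version in which a subvariety disjoint from $C$ is kept fixed.

\section{Preliminaries}

\begin{defi}
Let $X$ be a normal quasi-affine variety of dimension $n\geq2$, and put $B=\bk[X]$. A vector field $\delta$ on $X$ is \emph{locally nilpotent} if it generates a $\G_a$-action. Its \emph{replicas} are the fields $f\delta$ with $f\in\Ker\delta\subset B$. Let $\cN$ be a set of locally nilpotent fields and $G$ the group generated by their flows. We always assume that $\cN$ is \emph{saturated}, that is, stable under taking replicas and under conjugation by $G$. We also assume that $X$ is \emph{$G$-flexible}, that is, the fields of $\cN$ span $T_xX$ at every $x\in X_\reg$. For $g\in G$ we put $\delta_g=(g^{-1})_*\delta$, so that $\Ker\delta_g=\{f\circ g : f\in\Ker\delta\}$.
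\end{defi}

\begin{defi}
A \emph{family} is a map $\A^l\to G$ of the form
$$t\mapsto g_t=\exp(t_1\sigma_1)\cdots\exp(t_l\sigma_l),\qquad \sigma_i\in\cN .$$
A subset of $G$ is \emph{open} if its preimage under every family is open. Any two elements of $G$ lie in one family. Hence $G$ is irreducible: finitely many nonempty open subsets always have a common element.
\end{defi}

\begin{thm}\label{tools}
{\rm (a) (\cite[Theorem 2.12]{FKZ})} The group $G$ is $2$-transitive on $X_\reg$.

Let $G$ act on an irreducible variety $Y$ so that the flows of $\cN$ act algebraically.

{\rm (b) (\cite[Propositions 1.3 and 1.8]{AFKKZ})} The $G$-orbits in $Y$ are locally closed, and their tangent spaces are spanned by the velocity vectors of these flows.

{\rm (c) (Kleiman's theorem, \cite[Theorem 1.15]{AFKKZ})} Suppose that $Y$ is a single orbit and that $R,S\subset Y$ are locally closed with $\dim R+\dim S<\dim Y$. Then there is a family such that $R\cap g_tS=\emptyset$ for general $t$.
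\end{thm}

Let $0\neq\delta\in\cN$ and $K=\Ker\delta$. By local nilpotency there is $z\in B$ with $e=\delta z\in K\setminus\{0\}$, and for any such $z$ the localization $B_e$ is the polynomial ring $K_e[z]$ (see \cite[Chapter 1]{Fre}). We call $\delta$ \emph{regular at} $x\in X_\reg$ if $z$ can be chosen with $e(x)\neq0$. In that case $\dd_xK$ and $\dd_xz$ span $T_x^*X$, so $\dd_xK$ is the whole annihilator of $\delta(x)$. By transitivity, the set of $g\in G$ such that $\delta_g$ is regular at $x$ is open and nonempty.

\section{Properness}

From now on $C\subset X_\reg$ is a smooth curve, possibly reducible, which is closed in an affine variety containing $X$ as an open subset. We put $A=\bk[C]$. The \emph{punctures} of $C$ are the points added in its smooth completion.

\begin{defi}\label{P}
The curve $C$ satisfies \emph{condition} (P) if there is a nonzero $\delta\in\cN$ with the following property: for each puncture $p$ there are $g\in G$ and $f\in\Ker\delta_g$ such that $f|_C$ has a pole at $p$.
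\end{defi}

\begin{lem}\label{KUP}
Condition {\rm (P)} holds if every component of $C$ is once-punctured. It also holds under \cite[Convention 3.2]{KU}.
\end{lem}

\begin{proof}
In the first case take any nonzero $\delta\in\cN$ and a nonconstant $f\in\Ker\delta$. By 2-transitivity some $f\circ g$ is nonconstant on a given component, so it has a pole at the only puncture of that component.

The convention provides two $G$-conjugates $\delta',\delta''$ of a nonzero $\delta\in\cN$, and morphisms $\rho',\rho''$ from $X$ to affine varieties, invariant under $\delta'$ and $\delta''$ respectively, such that $(\rho',\rho'')$ is proper. Then $(\rho',\rho'')|_C$ extends to no puncture. So at each puncture some coordinate of $\rho'$ or $\rho''$ has a pole.
\end{proof}

\begin{lem}\label{finite}
Let $\delta$ be as in {\rm (P)}. For all $g$ in a nonempty open subset of $G$, some element of $\Ker\delta_g$ has a pole at every puncture. For such $g$ the ring $A$ is a finite module over $\Ker\delta_g$.
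\end{lem}

\begin{proof}
For $f\in\Ker\delta$ and any family we have $(f\circ g_t)|_C\in\bk[t]\otimes A$. So it is an open condition on $g$ that $f\circ g$ have a pole at $p$. Hence, for $g$ in a nonempty open set, each puncture is a pole of some element of $\Ker\delta_g$. A general linear combination of these elements has a pole at every puncture, and so it defines a finite morphism $C\to\A^1$.
\end{proof}

\section{Notations}

\begin{sett}\label{sett}
We assume that $n\geq 4$, that $C$ satisfies (P), and that its normal bundle is trivial. Until Section 7 we replace $X$ by $X_\reg$, which does not change $B$. Furthermore,

-- $I\subset B$ is the ideal of $C$, and $C_m$ is the subscheme defined by $I^m$;

-- $N\simeq A^{n-1}$ is the module of sections of the normal bundle, $N^*$ is its dual, and $N_x$, $N_x^*$ are their fibers at $x\in C$;

-- $\cK$ is the canonical bundle of $X$, and a \emph{pluricanonical volume form} is a nowhere vanishing section of $\cK^{\otimes d}$ for some $d\geq1$;

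-- $H\subset G$ is generated by all $\exp(f\delta)$ with $\delta\in\cN$ and $f\in I\cap\Ker\delta$;

-- $k\geq2$ is a fixed integer.
\end{sett}

Some function on the ambient affine variety equals 1 on $C$ and vanishes outside $X$. Inverting it shows that $B/I^m=\bk[C_m]$ and $I/I^2=N^*$, as in the affine case. We write $\dd f\in N^*$ for the class of $f\in I$.

Every pluricanonical volume form $\Omega$ is $G$-invariant. Indeed, the function $\exp(t\delta)^*\Omega/\Omega$ is a unit on $\A^1\times X$, so it does not depend on $t$.

\begin{nota}\label{V}
We define a $G$-variety $\tX$ over $X$ and a vector bundle $V$ on $X$.

\emph{Case 1: $X$ has a pluricanonical volume form.} Put $\tX=X$ and $V=TX$. (The reader may wish to keep only this case in mind.)

\emph{Case 2: $X$ has no such form.} Let $\tX$ be the complement of the zero section in $\cK$, and put $V=T\tX/\bk^*$. All automorphisms of $\tX$ and of its subschemes that occur below commute with $\bk^*$.

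In both cases $V$ maps onto $TX$. Each $\delta\in\cN$ lifts to $\tX$ and gives a section of $V$, again denoted by $\delta$. The lift of a replica $f\delta$ is $f$ times the lift of $\delta$, since $L_{f\delta}\omega=fL_\delta\omega+\delta(f)\omega=fL_\delta\omega$ for $n$-forms $\omega$. Let $M$ be the $A$-module of sections of $V|_C$. It maps onto $N$, so elements of $N^*$ are linear forms on $M$. Let $\tC$ and $\tC_m$ be the preimages of $C$ and $C_m$ in $\tX$.
\end{nota}

\begin{lem}\label{span}
The fields of $\cN$ span every fiber $V_x$.
\end{lem}

\begin{proof}
In Case 1 this is flexibility. In Case 2 it suffices, by Theorem \ref{tools}(b), to show that $\tX$ is a single orbit. An orbit $O$ is locally closed and maps onto $X$, and its fibers are cosets of one closed subgroup of $\bk^*$. If this subgroup had finite order $d$, then $O\to X$ would be \'etale, and $\omega\mapsto\omega^{\otimes d}$ would descend from $O$ to a pluricanonical volume form. So the subgroup is $\bk^*$ and $O=\tX$.
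\end{proof}

\begin{defi}\label{symbol}
Let $\gamma$ be an automorphism of $\tC_{m+1}$ that is the identity on $\tC_m$, where $m\geq1$. Then $F\mapsto F\circ\gamma-F$ is a derivation with values in the ideal of $\tC_m$. We regard it as an element of $S^mN^*\otimes_AM$ and call it the \emph{symbol} of $\gamma$.
\end{defi}

The symbol vanishes only if $\gamma$ is the identity. For $m\geq2$ symbols add under composition. For $m=1$ the differential of $\gamma$, acting on $M$, is the identity plus the symbol. If $f,h\in\Ker\delta$ and $f\in I$, the exponential series shows that
\begin{equation}\label{exp}
\exp(hf^m\delta)\ \text{ is the identity on $\tC_m$ and has symbol }\ h\,(\dd f)^m\otimes\delta .
\end{equation}

\section{Good sections}

\begin{defi}
A section $v\in M$ is \emph{good} if $a\phi^m\otimes v$ is the symbol of an element of $H$ whenever $a\in A$, $\phi\in N^*$, $\phi(v)=0$ and $1\leq m<k$.
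\end{defi}

\begin{lem}\label{dense}
For $x\in X$ and $0\neq\delta\in\cN$, the vectors $\delta_g(x)$, $g\in G$, are dense in $V_x$.
\end{lem}

\begin{proof}
Their closure $D$ is irreducible, because $G$ is, and it is invariant under the stabilizer of $x$. Write $\bar w$ for the image in $T_xX$ of $w\in V_x$.

The fields of $\cN$ that are regular at $x$ span $V_x$. Indeed, a nonzero linear form on $V_x$ is nonzero on some $\sigma(x)$, $\sigma\in\cN$, by Lemma \ref{span}. It is then nonzero on $\sigma_g(x)$ for $g$ in a nonempty open set, and this set contains a $g$ for which $\sigma_g$ is regular at $x$.

Let $\sigma\in\cN$ be regular at $x$. If $f\in\Ker\sigma$ and $f(x)=0$, then $\exp(f\sigma)$ acts on $V_x$ by $w\mapsto w+\dd_xf(\bar w)\sigma(x)$, and $\dd_xf$ can be any form that annihilates $\bar\sigma(x)$. Hence
$$w\in D,\quad \bar w\notin\bk\bar\sigma(x)\quad\Longrightarrow\quad w+\bk\sigma(x)\subset D .$$
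Since $\delta\neq0$, some $w\in D$ has $\bar w\neq0$. Applying the rule to $w$ and a suitable $\sigma$, we see that the image of $D$ in $T_xX$ lies in no line through the origin. So for each regular $\sigma$ the rule applies to a dense set of $w\in D$, and $D+\bk\sigma(x)=D$. Therefore $D=V_x$.
\end{proof}

\begin{prop}\label{good}
For every $x\in C$, the values at $x$ of good sections are dense in $V_x$.
\end{prop}

\begin{proof}
Let $U\subset V_x$ be a nonempty open set, which we may assume consists of vectors with nonzero image in $N_x$. We find a good section with value in $U$.

\emph{Choice of a field.} Let $\delta$ be as in (P). By Lemmas \ref{finite} and \ref{dense}, for all $g$ in a nonempty open set $\cU\subset G$:

(1) $A$ is finite over $\Ker\delta_g$;

(2) $\delta_g$ is regular at $x$, and $\delta_g(x)\in U$.

\noindent Fix $g_0\in\cU$. The complement $Y$ of the diagonal in $X\times X$ is a single $G$-orbit. Let $R\subset Y$ be the closure of the set of pairs that lie on one orbit of $\delta$, and put $S=g_0(\{x\}\times(C\setminus\{x\}))$. Then $\dim R+\dim S\leq n+2<2n$. By Theorem \ref{tools}(c) there is a family with $R\cap g_tS=\emptyset$ for general $t$. The condition $g_tg_0\in\cU$ is open in $t$ and holds at $t=0$. So for general $t$ the element $g=g_tg_0$ satisfies (1), (2) and

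(3) the $\delta_g$-orbit $L$ of $x$ meets $C$ only at $x$.

\noindent We rename $\delta_g$ as $\delta$ and put $K=\Ker\delta$ and $P=\{\phi\in N^*:\phi(\delta)=0\}$.

\emph{Localization.} Let $\fm\subset K$ be the ideal of $x$. We claim that the $K$-linear maps
\begin{equation}\label{maps}
K\to A\qquad\text{and}\qquad \dd: I\cap K\to P
\end{equation}
become surjective after localization at $\fm$. By regularity $B_\fm=K_\fm[z]$, where $\delta z$ is a unit of $K_\fm$. Hence $B/\fm B=\bk[z]=\bk[L]$. The orbit $L$ is not tangent to $C$ at $x$, by the choice of $U$, so (3) gives $A/\fm A=\bk$. By (1) and Nakayama's lemma, $K_\fm\to A_\fm$ is onto.

Subtracting an element of $K_\fm$ from $z$, we may now assume that $z\in I_\fm$. Let $F=f_0+f_1z+\cdots\in I_\fm$, with $f_i\in K_\fm$, represent an element of $P_\fm$. Then $f_0\in I_\fm$. Also $\delta F\in I_\fm$, which forces $f_1\in I_\fm$. So $F\equiv f_0$ modulo $I_\fm^2$, and the claim follows.

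\emph{Conclusion.} By (1) the cokernels of the maps \eqref{maps} are finite $K$-modules. So both are annihilated by some $s\in K$ with $s(x)=1$. Put $v=s^{2k}\delta|_C$, so that $v(x)=\delta(x)\in U$. Let $a\in A$, $1\leq m<k$ and $\phi(v)=0$. As $A$ is reduced, $s\phi\in P$. Hence $s^2\phi=\dd f$ for some $f\in I\cap K$. Also $s^{2k-2m}a=h|_C$ for some $h\in K$. By \eqref{exp}, $\exp(hf^m\delta)\in H$ has symbol $a\phi^m\otimes v$. Thus $v$ is good.
\end{proof}

\section{Transvections and symbols of higher order}

For $w\in M$ and $\phi\in N^*$ with $\phi(w)=0$, let $\tau(w,\phi)$ be the automorphism $y\mapsto y+\phi(y)w$ of $M$. Then $\tau(w,\phi)\tau(w',\phi)=\tau(w+w',\phi)$, and likewise in the second argument. Let $\bar H$ be the group of automorphisms of $M$ induced by $H$. If $v$ is good and $\phi(v)=0$, then $\tau(av,\phi)\in\bar H$ for all $a\in A$.

\begin{prop}\label{linear}
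If $\phi\in N^*$ vanishes nowhere on $C$, then $\tau(w,\phi)\in\bar H$ for every $w\in M$ with $\phi(w)=0$.
\end{prop}

\begin{proof}
The set
$$W=\{w\in\Ker\phi : \tau(aw,\phi)\in\bar H\ \text{ for all } a\in A\}$$
is a submodule of $\Ker\phi$, which is a direct summand of $M$. By Nakayama's lemma it suffices to show that the values of $W$ at each $x\in C$ span $\Ker\phi(x)\subset V_x$.

Let $v_1,v_2$ be good sections with independent images in $N_x$. Since $\dim N_x\geq3$, there is a good section $u$ such that the images of $v_1,v_2,u$ are independent. Choose $\psi\in N^*$ such that $\psi(v_1)=\psi(v_2)=0$ and $c=\psi(u)$ does not vanish at $x$; for instance, let $\psi(y)$ be a suitable $3\times3$ minor of the images of $v_1,v_2,y$ in $N$. Put
$$w=\phi(v_2)v_1-\phi(v_1)v_2,\qquad \chi=c\phi-\phi(u)\psi .$$
The forms $\phi,\psi,\chi$ all annihilate $w$, and $\chi(u)=0$. As $v_1,v_2,u$ are good, $\bar H$ contains $\tau(u,\chi)$ and all $\tau(aw,\psi)$, $a\in A$. So it contains
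$$\tau(aw,\psi)\,\tau(u,\chi)\,\tau(aw,\psi)^{-1}\,\tau(u,\chi)^{-1}=\tau(u+acw,\chi)\,\tau(-u,\chi)=\tau(acw,\chi),$$
and therefore also $\tau(acw,\chi)\,\tau(ac\phi(u)w,\psi)=\tau(ac^2w,\phi)$. Thus $c^2w\in W$.

By Proposition \ref{good} the pairs $(v_1(x),v_2(x))$ are dense in $V_x\times V_x$. Hence the vectors $w(x)$ are dense in $\Ker\phi(x)$. Since $c(x)\neq0$, this finishes the proof.
\end{proof}

The \emph{divergence} is the contraction
$$\dv:S^mN^*\otimes_AM\to S^{m-1}N^*,\qquad \phi^m\otimes v\mapsto m\,\phi(v)\,\phi^{m-1}.$$
It is onto in every fiber, so its kernel is a direct summand.

\begin{prop}\label{higher}
For $2\leq m<k$, every element of $S^mN^*\otimes_AM$ with zero divergence is the symbol of an element of $H$.
\end{prop}

\begin{proof}
Let $W\subset\Ker\dv$ be the submodule generated by all $\phi^m\otimes v$ with $v$ good and $\phi(v)=0$. Symbols add, so every element of $W$ is the symbol of an element of $H$. By Nakayama's lemma it suffices to show, for each $x\in C$, that a linear form $\ell$ on $S^mN_x^*\otimes V_x$ that vanishes on the values of $W$ factors through $\dv$.

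Let $v$ be good with nonzero image in $N_x$. The annihilator of $v$ in $N^*$ is a subbundle near $x$, so its values at $x$ fill the annihilator of $v(x)$ in $N_x^*$. Hence, by Proposition \ref{good}, the polynomial $\ell(\phi^m\otimes v)$ on $N_x^*\times V_x$ vanishes on a dense subset of the irreducible quadric $\phi(v)=0$. It is therefore divisible by $\phi(v)$. The quotient has degree $m-1$ in $\phi$ and degree $0$ in $v$, so it equals $\ell'(\phi^{m-1})$ for a linear form $\ell'$ on $S^{m-1}N_x^*$. Thus $m\ell=\ell'\circ\dv$.
\end{proof}

\section{Main Theorem}

\begin{defi}\label{J1}
Let $\theta$ be an automorphism of $C_k$ that is the identity on $C$. Its \emph{linear part} $\lambda$ is the induced automorphism of $N$. Since $\dd(I^k)\subset I^{k-1}\,\dd B$, the map $\theta$ also acts on $\cK|_{C_{k-1}}$. We say that $\theta$ has \emph{Jacobian $1$} if $\det\lambda=1$ and $\theta$ preserves, modulo $I^{k-1}$, every pluricanonical volume form on $X$. We call $\theta$ or $\lambda$ \emph{$G$-induced} if it is induced by an element of $G$ that preserves $C$.
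\end{defi}

Fix a basis of $N$, and let $\EE_{n-1}(A)\subset\SL_{n-1}(A)$ be the subgroup generated by the elementary matrices. It is stable under transposition, so it does not matter whether $\lambda$ acts on $N$ or on $I/I^2$.

\begin{thm}\label{main}
In Setting \ref{sett} the following hold.

{\rm (i)} Every $\lambda\in\EE_{n-1}(A)$ is $G$-induced.

{\rm (ii)} Let $\theta$ be an automorphism of $C_k$ that is the identity on $C$ and has linear part in $\EE_{n-1}(A)$. Then $\theta$ is $G$-induced if and only if it has Jacobian $1$.

In particular, if $\EE_{n-1}(A)=\SL_{n-1}(A)$, then every $\theta$ with Jacobian $1$ is $G$-induced.
\end{thm}

\begin{proof}
Lift the basis of $N$ to $e_1,\ldots,e_{n-1}\in M$. Let $\phi_1,\ldots,\phi_{n-1}$ be the dual basis of $N^*$, and let $M_0$ be the kernel of $M\to N$. By Proposition \ref{linear}, $\bar H$ contains $\tau(ae_i,\phi_j)$ for all $a\in A$ and $i\neq j$. These act on $N$ as the elementary matrices, which proves (i).

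The condition in (ii) is necessary because $G$ preserves pluricanonical volume forms. Conversely, let $\theta$ have Jacobian 1. In Case 2 of Notation \ref{V} we first extend $\theta$ to an automorphism of $C_{k+1}$, which is possible because $X$ is smooth and $C_{k+1}$ is affine. This extension acts on $\cK|_{C_k}$. So in both cases $\theta$ acts on $\tC_k$, and it is the identity on $\tC$ because $\det\lambda=1$. We compose $\theta$ with elements of $H$, all of which have Jacobian 1, until it becomes the identity on $\tC_k$.

By the proof of (i) we may assume that $\lambda$ is the identity. The differential of $\theta$ is also the identity on $M_0$, which consists of the sections tangent to $\tC$. So it equals $\prod_j\tau(w_j,\phi_j)$ for some $w_j\in M_0$, and it lies in $\bar H$ by Proposition \ref{linear}. Thus we may assume that $\theta$ is the identity on $\tC_2$.

Suppose that $\theta$ is the identity on $\tC_m$, where $2\leq m<k$. Then it acts on $\cK|_{C_m}$ as multiplication by a function $J\equiv1\pmod I$. In fact $J=1$. In Case 2 this is part of the assumption, and in Case 1 it follows from $J^d=1$. Take local coordinates $u_0,\ldots,u_{n-1}$ in which $C$ is given by $u_1=\cdots=u_{n-1}=0$, and write $\theta^*u_i=u_i+\xi_i$ with $\xi_i\in I^m$. Since $\partial\xi_0/\partial u_0\in I^m$ and $2m-2\geq m$,
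$$J\equiv1+\sum_{i=1}^{n-1}\frac{\partial\xi_i}{\partial u_i}\pmod{I^m}.$$
The sum is the divergence of the symbol of $\theta$, which therefore vanishes. By Proposition \ref{higher}, composition with an element of $H$ makes $\theta$ the identity on $\tC_{m+1}$. Induction on $m$ completes the proof.
\end{proof}

\begin{rem}\label{jac}
In \cite[Definition 6.4]{KU} the ring $B/I^k$ is identified with $A[u_1,\ldots,u_{n-1}]/(u)^k$, and the condition imposed on an $A$-linear $\theta$ is $\det(\partial\theta^*u_i/\partial u_j)\equiv1$ modulo $I^{k-1}$. It means that $\theta$ preserves the forms $\eta\wedge\dd u_1\wedge\cdots\wedge\dd u_{n-1}$, where $\eta$ is a local 1-form on $C$. This implies the condition of Definition \ref{J1} if $k=2$, if $X$ has no pluricanonical volume form, or if the coordinates are compatible with such a form (that is, the form is locally a product of the forms above, modulo $I^{k-1}$).

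Compatibility cannot be omitted. Take the $t$-axis in $\A^4$ with coordinates $t,x,y,z$, let $k=3$, and put $u=(x+x^2,y,z)$. The map $(t,u_1,u_2,u_3)\mapsto(t,2u_1,u_2/2,u_3)$ has determinant 1 with respect to $u$. But it sends $x$ to $2x-2x^2$ modulo $I^3$, so its Jacobian in $t,x,y,z$ is $1-2x$ modulo $I^2$. This is not constant, and so no automorphism of $\A^4$ induces the map.
\end{rem}

\section{Main Theorem. II}

Theorem \ref{main} already allows reducible curves, so it contains the first part of \cite[Theorem 7.1]{KU}. The second part follows from the Gromov--Winkelmann theorem for flexible varieties, on which its proof in \cite{KU} also relies. Codimension 2 now suffices in all cases. Here $X$ is again allowed to be singular.

\begin{thm}
In Setting \ref{sett}, let $Z\subset X$ be a closed subvariety of codimension at least $2$ disjoint from $C$, and let $l\geq1$. Let $\cN_{Z,l}$ consist of the fields in $\cN$ that vanish on $Z$ with multiplicity at least $l$, and let $G_{Z,l}$ be generated by their flows. Then Theorem \ref{main} holds with $G_{Z,l}$ in place of $G$.
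\end{thm}

\begin{proof}
The set $\cN_{Z,l}$ is saturated, and $X\setminus Z$ is $G_{Z,l}$-flexible by \cite[Theorem 2.6]{FKZ}. Removing $Z$ changes neither the regular functions nor the pluricanonical volume forms. So we only have to check (P) for $\cN_{Z,l}$. By Lemma \ref{finite} there is a nonzero $\delta\in\cN$ whose kernel contains a function with a pole at every puncture. This kernel has transcendence degree $n-1>\dim Z$, so it contains a nonzero $f$ that vanishes on $Z$. The field $f^l\delta$ lies in $\cN_{Z,l}$ and has the same kernel as $\delta$, which gives (P).
\end{proof}

\end{document}
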